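# A characterization of the ordinal of light-face $\Pi^1_1$-comprehension over an arbitrary theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the proof-theoretical ordinal of light-face $\Pi^1_1$-comprehension over every $\Pi^1_2$-sound theory $T\supseteq ACA_0$. It is the supremum of the Howard–Bachmann collapses of the provable dilators of $T$, and also the supremum of the maximal order types of the corresponding generalized trees. For theories given by a $\Pi^1_2$-axiom we evaluate this ordinal, and the ordinal of bold-face comprehension, directly from the axiom. We also calculate the hierarchy of light-face schemes over $RCA_0$ and $RCA_0^*$, which refutes three conjectures of Van der Meeren, Rathjen and Weiermann.

## 1 Introduction

The Howard–Bachmann ordinal $\eta_0=\vartheta(\varepsilon_{\Omega+1})$ measures the strength of $ACA_0+(\Pi^1_1\text{-}CA)^-$, where the minus sign forbids set parameters. Its name has two parts. The argument $\varepsilon_{\Omega+1}$ reflects the base theory, and the collapsing function $\vartheta$ reflects the comprehension scheme. The same pattern has been observed elsewhere. For a restricted scheme over $RCA_0$ one meets $\Omega^\omega$ [19, 22], and over $ATR_0$ one meets $\Gamma_{\Omega+1}$ [5, 11]. Each of these results rests on an impredicative ordinal analysis tailored to the theory at hand.

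The pattern has an order-theoretic counterpart. Van der Meeren, Rathjen and Weiermann [22] attach a class $\mathcal T(W)$ of generalized trees to a constructor $W$ on well-partial-orders, and they realize $\eta_0$ as the maximal order type of such a class. They suggest that light-face comprehension, added to a theory expressing that $W$ preserves well-partial-orders, handles $\mathcal T(W)$ but not the trees over the "limit" of $W$. They offer this as a guideline without a precise formulation. They also ask for the ordinals of the light-face schemes over $RCA_0$ and $RCA_0^*$, and conjecture three values.

We show that the pattern is a general law. Write $BH(D)$ for the Howard–Bachmann collapse of a dilator $D$. For every $\Pi^1_2$-sound theory $T\supseteq ACA_0$, with no restriction on the form of its axioms, we prove
$$|T+(\Pi^1_1\text{-}CA)^-|\;=\;\sup_D BH(D)\;=\;\sup_W o(\mathcal T(W)).$$
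Here $D$ ranges over the provable dilators of $T$, and $W$ over the constructors that provably preserve well-partial-orders. The second equality turns the guideline into a theorem.

Every $\Pi^1_2$-sentence can be written as $Dil(E)$, the statement that $E$ is a dilator. For each true sentence of this form we obtain
$$|ACA_0+Dil(E)+(\Pi^1_1\text{-}CA)^-|=\sup_{D\in\langle E\rangle}BH(D),$$
$$|\Pi^1_1\text{-}CA_0+Dil(E)|=\sup_{D\in\langle E\rangle^\partial}D(\emptyset).$$
The class $\langle E\rangle$ is generated from $E$ by sums, products, exponentiation and composition. The class $\langle E\rangle^\partial$ also allows the Veblen dilator and iterated collapsing. Finally, for $m\ge1$ and over either $RCA_0$ or $RCA_0^*$, light-face comprehension with $\Pi^0_{m+2}$ matrices has ordinal $\vartheta(\Omega_m[\omega])$, and the full scheme has ordinal $\eta_0$. So all three conjectured values are too small.

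The closest earlier result is Freund's theorem that $\Pi^1_1$-comprehension is equivalent to the well-foundedness of $BH(D)$ for all dilators $D$ [8, 9], together with its order-theoretic form due to Freund, Rathjen and Weiermann [12]. These equivalences quantify over all dilators at once. Our theorem identifies which dilators are needed over a given theory. The study of provable dilators goes back to Girard [14] and was developed by Aguilera and Pakhomov [1]. Ordinals of well-ordering principles without impredicative comprehension are treated in [2, 7]. For $\Pi^1_1\text{-}CA_0$ and its iterations, see [13, 21]. The sources of individual techniques are named where they are used.

Section 2 introduces dilators and clocks on trees. Section 3 proves the first equality above; its impredicative content is a single combinatorial lemma. Section 4 extracts clocks from proofs, and Section 5 applies this to $\Pi^1_2$-axioms. Section 6 treats $RCA_0$ and $RCA_0^*$. Section 7 contains the order-theoretic characterization and the independence results.

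## 2 Preliminaries

### 2.1 Theories and ordinals

We follow [20] for subsystems of second order arithmetic. The ordinal $|T|$ is the supremum of the order types of the primitive recursive well-orders that $T$ proves to be well-ordered. We identify well-orders with their order types.

The scheme $(\Pi^1_1\text{-}CA)^-$ is comprehension for formulas $\forall Z\,B(Z,n)$, where $B$ is arithmetical and has no free set variable other than $Z$. Requiring $B$ to be $\Pi^0_n$ gives $(\Pi^1_1(\Pi^0_n)\text{-}CA)^-$.

For $\alpha<\varepsilon_{\Omega+1}$, let $k(\alpha)$ be the largest coefficient in the hereditary base-$\Omega$ normal form of $\alpha$. As in [22], $\vartheta\alpha$ is the least additively principal $\zeta>k(\alpha)$ such that $\beta<\alpha$ and $k(\beta)<\zeta$ imply $\vartheta\beta<\zeta$. It is an epsilon number if $\alpha\ge\Omega$. Put $\Omega_0[\alpha]=\alpha$ and $\Omega_{m+1}[\alpha]=\Omega^{\Omega_m[\alpha]}$. Then
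$$\vartheta(\Omega_m[\omega])=\sup_n\vartheta(\Omega_m[n])\quad(m\ge1),\qquad \eta_0=\sup_m\vartheta(\Omega_m[\omega]).$$

### 2.2 Dilators and collapsing functions

**Definition 2.1.** A *predilator* $D$ assigns a linear order $D(X)$ to each linear order $X$. The elements of $D(X)$ are the expressions $\sigma=d(x_1,\dots,x_n)$, where $x_1<\dots<x_n$ lie in $X$ and $d$ is an $n$-ary symbol from a fixed countable set. The comparison of two expressions depends only on their symbols and on the relative order of their arguments. We put $\operatorname{supp}\sigma=\{x_1,\dots,x_n\}$. A *dilator* is a predilator that preserves well-orders. This $\Pi^1_2$-statement is denoted by $Dil(D)$.

An embedding $X\to X'$ induces an embedding $D(X)\to D(X')$. Sums, products and compositions of predilators are predilators. Products are ordered lexicographically, with the first coordinate most significant. We write
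$$D^+=1+D\times \mathrm{Id}.$$

**Definition 2.2.** A class of dilators is *closed* if it contains the constants $1$ and $\omega$, the identity and $X\mapsto\omega^X$, and is closed under sums, products and composition. The least closed class containing $E$ is $\langle E\rangle$.

The theory $ACA_0+Dil(E)$ proves $Dil(D)$ for each $D\in\langle E\rangle$.

**Definition 2.3.** A *collapse* is a function $\theta:D(X)\to X$ such that

- (C1) $\operatorname{supp}\sigma<\theta\sigma$;
- (C2) if $\tau<\sigma$ and $\operatorname{supp}\tau<\theta\sigma$, then $\theta\tau<\theta\sigma$.

Inequalities involving a finite set refer to all its members.

**Theorem 2.4** (Freund [9]; $RCA_0$)**.** *For each predilator $D$ there is a linear order $BH(D)$, primitive recursive in $D$, with a bijective collapse $\theta:D(BH(D))\to BH(D)$. Its elements are inductively generated terms $\theta\sigma$, and the members of $\operatorname{supp}\sigma$ are shorter than $\theta\sigma$.*

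By (C2), if $\theta\tau<\theta\sigma$, then either $\tau<\sigma$ or $\theta\tau\le x$ for some $x\in\operatorname{supp}\sigma$.

### 2.3 Ordered trees and clocks

We write $\operatorname{lh}(s)$ for the length of a sequence and $s{\restriction}n$ for its initial segment of length $n$. Branches are always infinite.

**Definition 2.5.** An *ordered tree* is a tree $S\subseteq\mathbb N^{<\mathbb N}$ with a finite linear order $Y_s$ on a set of numbers for each $s\in S$. We require that $Y_{\langle\rangle}$ is empty, and that for $t$ extending $s$ the order $Y_s$ is a suborder of $Y_t$ and all points of $Y_t\setminus Y_s$ are at least $\operatorname{lh}(s)$.

A branch $b$ determines the linear order $Y_b=\bigcup_nY_{b\restriction n}$, which is computable from $b$ and $S$. The statement $Ill(S)$ says that $Y_b$ is ill-founded for every branch $b$.

A *$D$-clock* on $S$ is a function $c$ with $c(s)\in D(Y_s)$ such that $c(t)<c(s)$ in $D(Y_t)$ whenever $t$ properly extends $s$. A *clock in $\mathcal D$* is a $D$-clock for some $D\in\mathcal D$.

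**Lemma 2.6** ($ACA_0$)**.** *For each ordered tree $S$ there is a predilator $K_S$, primitive recursive in $S$, such that $S$ has a $K_S$-clock and $Ill(S)\leftrightarrow Dil(K_S)$.*

*Proof.* Let $K_S(X)$ consist of the pairs $(s,y)$ with $s\in S$ and $y:Y_s\to X$ an embedding. Regard $(s,y)$ as the sequence with entries $(s(i),\,y{\restriction}Y_{s\restriction i+1})$. Use the Kleene–Brouwer order, comparing entries first by the number and then lexicographically by the tuple. Then $c(s)=(s,\mathrm{id})$ is a clock.

Let $X$ be a well-order. The entries that can follow a given sequence are well-ordered. Hence a descending sequence in $K_S(X)$ yields a branch $b$ and an embedding of $Y_b$ into $X$, by the argument of [20, Lemma V.1.3]. Conversely, the clock values along any branch $b$ descend in $K_S(Y_b)$. ∎

Every $\Pi^1_2$-sentence $\forall Z\exists Z'\,A$ is equivalent to some $Ill(S)$: let the branches code $Z$, and let $Y_b$ be the Kleene–Brouwer order of the tree searching for $Z'$. The lemma thus includes Girard's normal form $Dil(E)$ for $\Pi^1_2$-sentences.

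## 3 The proof-theoretical ordinal of $T+(\Pi^1_1\text{-}CA)^-$

**Theorem 3.1.** *Let $T\supseteq ACA_0$ be $\Pi^1_2$-sound. Then*
$$|T+(\Pi^1_1\text{-}CA)^-|=\sup\{BH(D): D\text{ is primitive recursive and }T\vdash Dil(D)\}.$$

### 3.1 Lower bound

This direction is the usual well-ordering proof.

**Lemma 3.2** ($ACA_0$)**.** *If $D$ is a dilator and the well-founded part $A$ of $BH(D)$ exists, then $BH(D)$ is a well-order.*

*Proof.* The set $A$ is a well-ordered initial segment, and it contains every element whose predecessors all lie in $A$. Thus $D(A)$ is a well-order. We show $\theta\sigma\in A$ by induction on $\sigma\in D(A)$.

It suffices to show that $\theta\tau<\theta\sigma$ implies $\theta\tau\in A$. We use a side induction on the length of $\theta\tau$. The claim is clear if $\theta\tau\le x$ for some $x\in\operatorname{supp}\sigma$. Otherwise $\tau<\sigma$. By (C1) we have $\operatorname{supp}\tau<\theta\sigma$, so the side induction gives $\tau\in D(A)$. The main induction then gives $\theta\tau\in A$.

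A final induction on length shows that every term lies in $A$. ∎

For primitive recursive $D$, the set $A$ exists by $(\Pi^1_1\text{-}CA)^-$. This proves "$\ge$" in Theorem 3.1. It also shows that $BH(D)$ is a well-order for every dilator $D$.

### 3.2 Upper bound

Let $\lhd$ be a binary relation on $\mathbb N$. We define a tree of attempts to describe its well-founded part while leaving $0$ outside.

**Definition 3.3.** A node $s$ of $S_\lhd$ of length $n$ declares each $i<n$ to be *accepted* or *rejected*. It gives a witness $w(i)\in\mathbb N$ for each rejected $i$, and a total preorder $\preceq$ on the accepted numbers. For all $i,j<n$ we require:

- (S1) if $i=0$, then $i$ is rejected;
- (S2) if $i$ is rejected and $w(i)=j$, then $j\lhd i$ and $j$ is rejected;
- (S3) if $i$ is accepted and $j\lhd i$, then $j$ is accepted and strictly $\preceq$-below $i$.

The $i$-th entry of $s$ records the status of $i$, together with its witness or its position relative to the smaller accepted numbers. The order $Y_s$ consists of the least members of the $\preceq$-classes.

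**Lemma 3.4** ($RCA_0$)**.** *Let $b$ be a branch of $S_\lhd$ with $Y_b$ well-ordered. Each rejected number, in particular $0$, begins an infinite $\lhd$-descending sequence computable from $b$. No accepted number begins an infinite $\lhd$-descending sequence.*

*Proof.* For the first claim, iterate $w$ and use (S2). By (S3), a descending sequence from an accepted number gives a descending sequence in $Y_b$. ∎

Given a well-order $X$, define $\operatorname{rk}(i)$ by arithmetical recursion along $X$. It is the least $\xi\in X$ with $\operatorname{rk}(j)<\xi$ for all $j\lhd i$, and it is $\infty$ if there is no such $\xi$. The next lemma does the work of the collapsing theorem in impredicative cut elimination (compare [6]).

**Lemma 3.5** (Collapsing Lemma; $ATR_0$)**.** *Let $D$ be a dilator and let $c$ be a $D$-clock on $S_\lhd$. Let $X$ be a well-order with a collapse $\theta:D^+(X)\to X$. Then $\operatorname{rk}(0)\in X$.*

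*Proof.* For $\sigma\in D(X)$ and $\xi\in X$, put $\theta^2(\sigma,\xi)=\theta(\sigma,\theta(\sigma,\xi))$. By (C1) we have $\xi<\theta(\sigma,\xi)$. Two applications of (C2) give
$$\tau<\sigma\ \text{ and }\ \operatorname{supp}\tau\cup\{\eta\}<\theta(\sigma,\xi)\quad\Longrightarrow\quad\theta^2(\tau,\eta)<\theta(\sigma,\xi).\tag{1}$$

Call a node $s$ *honest* if $w(i)\lhd i$ for every rejected $i$, every accepted number has a rank in $X$, and $\preceq$ is the comparison of these ranks. Then $\operatorname{rk}$ embeds $Y_s$ into $X$ and carries $c(s)$ to some $\sigma_s\in D(X)$. If an honest $t$ properly extends $s$, then $\sigma_t<\sigma_s$. Let $N(s)$ consist of $0$, the rejected numbers and their witnesses.

*Claim. If $s$ is honest and all accepted numbers have rank at most $\xi\in X$, then some $i\in N(s)$ has $\operatorname{rk}(i)<\theta^2(\sigma_s,\xi)$.*

The claim is arithmetical in the given data. We prove it by induction on $\sigma_s$ in the well-order $D(X)$. Put $\zeta=\theta(\sigma_s,\xi)$ and $\zeta^*=\theta(\sigma_s,\zeta)$, so that $\xi<\zeta<\zeta^*$. Suppose that all members of $N(s)$ have rank at least $\zeta^*$. Let $n=\operatorname{lh}(s)$.

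*a) $\operatorname{rk}(n)\le\zeta$.* Form $t$ by accepting $n$ and placing it according to its rank. Since $n\notin N(s)$, conditions (S1) and (S2) are preserved. If $j\lhd n$ and $j\le n$, then $\operatorname{rk}(j)<\operatorname{rk}(n)$. Hence $j\ne n$ and $j\notin N(s)$, so $j$ is accepted. If $i$ is accepted and $n\lhd i$, then $\operatorname{rk}(n)<\operatorname{rk}(i)$. So (S3) holds, and $t$ is an honest node.

We have $N(t)=N(s)$, and the accepted numbers of $t$ have rank at most $\zeta$. By (1), $\theta^2(\sigma_t,\zeta)<\zeta^*$. This contradicts the induction hypothesis for $t$ and $\zeta$.

*b) $\operatorname{rk}(n)>\zeta$.* Choose $m\lhd n$ with $\operatorname{rk}(m)\ge\zeta$. Form $t$ by rejecting $n$ with witness $m$. Accepted numbers have rank at most $\xi$. So $m$ is not accepted, and no accepted $i$ has $n\lhd i$. Together with the honesty of $s$, this shows that $t$ is an honest node.

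All members of $N(t)$ have rank at least $\zeta$. By (1), $\theta^2(\sigma_t,\xi)<\zeta$. This contradicts the induction hypothesis for $t$ and $\xi$.

The claim is proved. The order $X$ is nonempty because $D^+(X)$ is. Apply the claim to the root, for which $N(\langle\rangle)=\{0\}$. ∎

*Proof of Theorem 3.1.* Suppose that $T+(\Pi^1_1\text{-}CA)^-$ proves that the primitive recursive order $L$ is well-ordered. The proof uses finitely many comprehension formulas $\forall Z\,B(Z,n)$. We absorb their number parameters into $n$.

For each such $B$ and each $n$, take the primitive recursive tree whose paths consist of a set $Z$ and Skolem functions for $\neg B(Z,n)$. Let $\lhd$ be the disjoint union of the following:

- the relation "is an immediate extension of" on all these trees;
- the order $L$, with a new point $0$ above all its elements.

Reason in $T$, and let $b$ be a branch of $S=S_\lhd$ with $Y_b$ well-ordered. By Lemma 3.4, $\forall Z\,B(Z,n)$ holds exactly when the root of the corresponding tree is accepted. So the comprehension instances hold, and $L$ is well-ordered. But $0$ is rejected, so $L$ is ill-founded. Therefore
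$$T\vdash Ill(S_\lhd).\tag{2}$$

By Lemma 2.6, $T$ proves $Dil(K_S)$ and hence $Dil(K_S^+)$. These statements are true by soundness. Apply Lemma 3.5 to the $K_S$-clock on $S$, with $X=BH(K_S^+)$. The rank of $0$ is the order type of $L$. Hence $L<BH(K_S^+)$. ∎

## 4 Obtaining clocks from proofs

To evaluate Theorem 3.1, we replace $K_S$ by a dilator read off from the axioms.

In this section the language has a symbol for every function on the natural numbers. These symbols may occur in induction and comprehension. Let $Th$ be the set of true universal first-order sentences. Every tree, predilator and clock is then available, and the defining property of a clock belongs to $Th$.

For a class $\mathcal D$ of dilators, let $Br(S,\mathcal D)$ consist of $Th$, the statement that a new constant $b$ is a branch of $S$, and the statements that $D(Y_b)$ is well-ordered for $D\in\mathcal D$.

We use the following result of Avigad [3, Section 3]. Every consistent countable universal theory has a model with the *witness property*: whenever $\forall\vec x\,\exists y\,\varphi$ holds, where $\varphi$ is quantifier-free with parameters, there are finitely many terms with parameters such that, for each $\vec x$, one of them supplies $y$.

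**Lemma 4.1.** *Let $\mathcal D$ contain $1$ and $\omega$ and be closed under sums and products. If $S$ has no clock in $\mathcal D$, then $RCA_0+Br(S,\mathcal D)$ is consistent.*

*Proof.* A *program* is a partial function $F(s;\vec x)$ on $S\times\mathbb N^r$ with two properties. Its values persist when $s$ is extended. Moreover, there is one $D\in\mathcal D$ such that, for each $\vec x$, the subtree on which $F$ is undefined has a $D$-clock.

Total functions that do not depend on $s$ are programs. So is $x\mapsto b{\restriction}x$, which takes the value $s{\restriction}x$ once $\operatorname{lh}(s)\ge x$; its clock is $x-\operatorname{lh}(s)$. If $F$ and $G$ are programs with clocks in $D_F$ and $D_G$, then $F(G(\vec x),\vec x)$ has a clock in $D_F+D_G$. One uses the clock of $G$ until $G$ has a value, and then the clock of $F$.

Programs are also closed under *loops*. Let $G$ be a program and $D\in\mathcal D$. On input $z_0$, compute $z_{i+1}=G(z_i)$. Test whether the first components $(z_{i+1})_0$ and $(z_i)_0$ are elements of $D(Y_b)$ with $(z_{i+1})_0<(z_i)_0$. At the first failure, output $i$ and $z_i$.

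The test is decided as soon as $\operatorname{lh}(s)$ exceeds the supports involved. So one round on input $z$ is a program, with a clock $c_z$ in some $D'\in\mathcal D$. At a fixed node $s$ the loop cannot run forever, since $D(Y_s)$ is well-ordered. If it is held up in round $i$, assign to $s$ the value
$$\big((z_i)_0,\;c_{z_i}(s)\big)\in\big((D+1)\times D'\big)(Y_s),$$
with the new top element in place of $(z_0)_0$ when $i=0$. When $s$ is extended, either the first coordinate decreases, or it stays fixed and the second decreases. So the loop is a program. Taking $D=\omega$ gives closure under primitive recursion and bounded search.

Introduce a function symbol for each program. Let $V$ consist of all sentences $\forall\vec x\,\varphi$, with $\varphi$ quantifier-free, such that each numerical instance of $\varphi$ is true at every node where all its terms are defined. Then $Th\subseteq V$.

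Suppose that $V$ is inconsistent. By Herbrand's theorem, finitely many closed instances are inconsistent. No node can define all the terms occurring in them. The tuple of these terms is then a program that is undefined everywhere, so $S$ has a clock in $\mathcal D$. Hence $V$ is consistent.

By compactness, we may restrict attention to a countable subclass of $\mathcal D$ and a countable family of programs closed under the above operations. Take a model of the corresponding part of $V$ with the witness property. As its sets, take the zero sets of programs with parameters.

Bounded search makes every bounded formula equivalent to an equation, and gives induction for such formulas. Definition by cases combines finitely many witnessing terms into one program. This yields $\Delta^0_1$-comprehension and shows that every function in the model is given by a program. For $\Sigma^0_1$-induction, choose a program that turns a witness for $x$ into a witness for $x+1$, and iterate it by primitive recursion.

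The axioms of $V$ ensure that $b$ is a branch of $S$. Finally, for any sequence in $D(Y_b)$, a loop finds a place where it fails to descend. ∎

Fix an oracle $P$. Say that $e$ *halts on* $s$ if machine $e$ with oracle $P\oplus s$ halts within $\operatorname{lh}(s)$ steps. Let $S^J$ consist of the pairs $(s,j)$ of equal length, with $s\in S$, such that for all $e<\operatorname{lh}(s)$:

- if $j(e)=0$, then $e$ does not halt on $s$;
- if $0<j(e)\le\operatorname{lh}(s)$, then $e$ halts on $s{\restriction}j(e)$.

Put $Y_{(s,j)}=Y_s$. A branch of $S^J$ gives a branch $b$ of $S$ together with the Turing jump of $P\oplus b$. The following is a finite injury argument of the kind used in [4].

**Lemma 4.2.** *If $S^J$ has a $D$-clock $c$, then $S$ has an $\omega^D$-clock.*

*Proof.* Let $s\in S$ have length $n$. For $e<n$, let $j_s(e)$ be the least $l$ with $1\le l\le n$ such that $e$ halts on $s{\restriction}l$, or $0$ if there is none. Then $(s,j_s)\in S^J$. The values $\gamma_i=c(s{\restriction}i,j_s{\restriction}i)$, for $i\le n$, strictly decrease. Define
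$$c'(s)=\sum_{i<n,\ j_s(i)=0}\omega^{\gamma_i}\;+\;\omega^{\gamma_n}\cdot2.$$
Let $t$ be an immediate extension of $s$. If $j_t{\restriction}n=j_s$, the last summand is replaced by at most $\omega^{\gamma_n}+\omega^{\gamma_{n+1}}\cdot2$, where $\gamma_{n+1}<\gamma_n$.

Otherwise, let $i$ be the first place of disagreement. Then $j_s(i)=0$ and $j_t(i)>0$. The exponents $\gamma_0,\dots,\gamma_i$ are unchanged, the summand $\omega^{\gamma_i}$ disappears, and all later summands have smaller exponents. In both cases $c'(t)<c'(s)$. ∎

**Lemma 4.3.** *If $\mathcal D$ is closed and $S$ has no clock in $\mathcal D$, then $ACA_0+Br(S,\mathcal D)$ is consistent.*

*Proof.* By compactness, consider only finitely many function symbols, and code them in $P$. By Lemma 4.2, none of $S^J,S^{JJ},\dots$ has a clock in $\mathcal D$. Lemma 4.1 and compactness give a model of $RCA_0+Br(S,\mathcal D)$ in which every standard finite jump of $P\oplus b$ exists. The sets computable from these jumps form the required model. ∎

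The next proof uses existentially closed models in the manner of Pakhomov and Walsh [16].

**Theorem 4.4.** *Let $\mathcal D$ be closed. If $ACA_0+Th+\{Dil(E):E\in\mathcal D\}$ proves $Ill(S)$, then $S$ has a clock in $\mathcal D$.*

*Proof.* Suppose that $S$ has no clock in $\mathcal D$. Then $U=ACA_0+Br(S,\mathcal D)$ is consistent. We find a model of $U$ in which every $E\in\mathcal D$ is a dilator. This suffices, since $U$ refutes $Ill(S)$.

Call an extension of models *arithmetical* if it preserves all arithmetical formulas with parameters. The axioms of $U$ are $\Pi^1_2$, so they are preserved by unions of arithmetical chains. The usual chain construction gives a model $M$ of $U$ with the following property: a $\Sigma^1_1$-sentence over $M$ that holds in an arithmetical extension satisfying $U$ already holds in $M$.

Let $X$ be a well-order in $M$. By compactness there are an arithmetical formula $\delta$, which may mention $b$, and a set $Q\in M$ such that
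$$M\models\delta(X,Q),\qquad U\vdash\forall X\,\forall Q\,\big(\delta(X,Q)\to X\text{ is a well-order}\big).$$
Let $R$ be the tree whose branches consist of a branch $b$ of $S$, sets $X$ and $Q$, and Skolem functions for $\delta(X,Q)$. Its orders are inherited from $S$. Let $R'$ consist of the pairs $(u,h)$ of equal length such that $u\in R$ and the part of $X$ described by $u$ does not contradict that $h$ descends in $X$.

The theory $ACA_0+Br(R',\mathcal D)$ is inconsistent by the choice of $\delta$. By Lemma 4.3, $R'$ has a $D$-clock $c$ for some $D\in\mathcal D$.

Now work in $M$. Choose a branch $r$ of $R$ with components $b,X,Q$. For each finite descending sequence $h$ in $X$, put
$$\gamma(h)=c(r{\restriction}\operatorname{lh}(h),h)\in D(Y_b).$$
These values strictly decrease when $h$ is extended.

For $a\in X$, let $a_0$ be the numerically least element that is $\ge_X a$. If $a_i\ne a$, let $a_{i+1}$ be the numerically least element of the interval $[a,a_i)_X$. The numbers $a_i$ increase and are at most $a$, so the sequence ends with some $a_l=a$. Put
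$$e(a)=\sum_{i\le l}\omega^{\gamma(a_0,\dots,a_{i-1})}\cdot a_i\;+\;\omega^{\gamma(a_0,\dots,a_{l-1})}.$$
Suppose that $a'<_Xa$. Either the sequence for $a'$ properly extends the sequence for $a$, or it has the numerically smaller entry at the first difference. In both cases $e(a')<e(a)$.

Thus $X$ embeds into $\omega^{D(Y_b)}$. For $E\in\mathcal D$, it follows that $E(X)$ embeds into $(E\circ\omega^D)(Y_b)$. This is a well-order in $M$ because $E\circ\omega^D\in\mathcal D$. ∎

## 5 The ordinals of theories given by a $\Pi^1_2$-axiom

Throughout this section, $E$ is a primitive recursive dilator.

### 5.1 Light-face comprehension

**Theorem 5.1.** $\;|ACA_0+Dil(E)+(\Pi^1_1\text{-}CA)^-|=\sup\{BH(D):D\in\langle E\rangle\}$.

*Proof.* The lower bound follows from Lemma 3.2. Let $L$ be provably well-ordered. By (2), $ACA_0+Dil(E)$ proves $Ill(S_\lhd)$ for the associated relation $\lhd$. Theorem 4.4 gives a $D$-clock with $D\in\langle E\rangle$. Lemma 3.5 gives $L<BH(D^+)$, and $D^+\in\langle E\rangle$. ∎

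Known well-ordering principles can now be substituted for $Dil(E)$.

| $E(X)$ | Theory $ACA_0+Dil(E)$ |
|---|---|
| $\varepsilon_X$ | $ACA_0^+$ [15] |
| $\varphi X0$ | $ATR_0$ (H. Friedman; see [15]) |
| $\Gamma_X$ | every set lies in an $\omega$-model of $ATR_0$ [17] |
| $\vartheta(\varepsilon_{\Omega+X})$ | every set lies in an $\omega$-model of bar induction [18] |
| $\psi(\Gamma_{\Omega+X})$ | the theory $\Pi^1_1\text{-}CA_0^\Gamma$ of [11] |

In each case the theorem expresses the ordinal through explicit term systems. We translate such systems into a traditional notation only in Section 6.

### 5.2 Bold-face comprehension

For a predilator $D$, define
$$\partial D(Y)=BH\big(Z\mapsto D(Y+Z)\big).$$
This is a variant of Freund's Bachmann–Howard derivative [10]. Each term mentions finitely many elements of $Y$, and comparisons depend only on their relative order. So $\partial D$ is a predilator, and it is primitive recursive if $D$ is. By Lemma 3.2, $\Pi^1_1\text{-}CA_0$ proves $Dil(D)\to Dil(\partial D)$.

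Let $\langle E\rangle^\partial$ be the least closed class that contains $E$ and $X\mapsto\varphi X0$ and is closed under $\partial$. Each of its members is provably a dilator in $\Pi^1_1\text{-}CA_0+Dil(E)$.

**Theorem 5.2.** *Let $S$ be a primitive recursive ordered tree. If $\Pi^1_1\text{-}CA_0+Dil(E)$ proves $Ill(S)$, then $S$ has a clock in $\langle E\rangle^\partial$. Moreover,*
$$|\Pi^1_1\text{-}CA_0+Dil(E)|=\sup\{D(\emptyset):D\in\langle E\rangle^\partial\}.$$

*Proof.* Put $\mathcal D=\langle E\rangle^\partial$. For an oracle $r$, take the trees in the Kleene normal form of the hyperjump of $r$. Let $\lhd^r$ be the relation "is an immediate extension of" on their disjoint union, with an extra loop $0\lhd^r0$. Choose the coding so that $\lhd^r$ on numbers below $n$ depends only on $r{\restriction}n$.

For an ordered tree $R$, let $R^H$ consist of the pairs $(s,t)$ of equal length with $s\in R$ and $t\in S_{\lhd^s}$. Put $Y_{(s,t)}=Y_s+Y_t$. By Lemma 3.4, a branch of $R^H$ whose order is well-ordered gives a branch $r$ of $R$, with $Y_r$ well-ordered, together with the hyperjump of $r$.

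*Claim. If $R^H$ has a clock in $\mathcal D$, then so does $R$.*

Let $c$ be a $D$-clock on $R^H$. Reason in $ACA_0+Th+\{Dil(F):F\in\mathcal D\}$. This theory contains $ATR_0$, because $X\mapsto\varphi X0$ belongs to $\mathcal D$.

Suppose that $r$ is a branch of $R$ and $Y=Y_r$ is well-ordered. Then $t\mapsto c(r{\restriction}\operatorname{lh}(t),t)$ is a clock on $S_{\lhd^r}$ for the dilator $D_Y:Z\mapsto D(Y+Z)$. The order $X=\partial(D^+)(Y)$ is well-ordered. It carries a collapse for $Z\mapsto D^+(Y+Z)$, and this restricts to a collapse for $(D_Y)^+$. By Lemma 3.5, $0$ has a rank. This is impossible since $0\lhd^r0$. We have proved $Ill(R)$, so the claim follows from Theorem 4.4.

Now suppose that $S$ has no clock in $\mathcal D$. Then none of $S^H,S^{HH},\dots$ has one. Theorem 4.4 and compactness give a model $M$ of $ACA_0+Dil(E)$ with a branch $r$ of $S$ such that $Y_r$ is well-ordered and every standard finite hyperjump of $r$ exists.

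Let $N$ consist of the sets computable from these hyperjumps. By the formalized Kleene basis theorem [20, Section VII.1], $N$ and $M$ agree on $\Sigma^1_1$-formulas with parameters in $N$. Thus $N$ satisfies $\Pi^1_1\text{-}CA_0$ and the $\Pi^1_2$-sentence $Dil(E)$, but not $Ill(S)$. This proves the first assertion.

For the second, let $L$ be provably well-ordered. Apply the first assertion to the tree of finite descending sequences in $L$, with all $Y_s$ empty. Its root has rank $L$, so a $D$-clock gives $L<D(\emptyset)$. Conversely, each $D(\emptyset)$ with $D\in\mathcal D$ is provably well-ordered. ∎

## 6 The proof-theoretical ordinals of the light-face schemes over $RCA_0$ and $RCA_0^*$

The conjecture at the end of [22, Section 5] assigns $\varphi\omega0$ to both $RCA_0^*+(\Pi^1_1(\Pi^0_3)\text{-}CA)^-$ and $RCA_0^*+(\Pi^1_1\text{-}CA)^-$. It assigns $\vartheta(\Omega^\omega)$ to $RCA_0+(\Pi^1_1\text{-}CA)^-$. The correct values are $\vartheta(\Omega^\omega)$, $\eta_0$ and $\eta_0$.

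**Theorem 6.1.** *Let $T$ be $RCA_0$ or $RCA_0^*$. For every $m\ge1$,*
$$|T+(\Pi^1_1(\Pi^0_{m+2})\text{-}CA)^-|=\vartheta(\Omega_m[\omega]).$$
*Consequently $|T+(\Pi^1_1\text{-}CA)^-|=\eta_0$.*

The case $T=RCA_0$ and $m=1$ is due to [22].

### 6.1 Lower bounds

The point is that set parameters in an induction axiom can be bound by the set quantifier of a light-face formula.

**Lemma 6.2.** *$RCA_0^*+(\Pi^1_1(\Pi^0_3)\text{-}CA)^-$ proves $\Sigma^0_1$-induction with set parameters.*

*Proof.* Let $\varphi(x)=\varphi(x,y,Z)$ be $\Sigma^0_1$. Consider
$$\forall Z\,\forall y\,\big[\varphi(0)\wedge\forall x(\varphi(x)\to\varphi(x+1))\;\to\;\varphi(n)\big].$$
This formula is $\Pi^1_1(\Pi^0_3)$ and has no set parameters, so it defines a set. The set contains $0$ and is closed under successor. By set induction it contains every $n$. ∎

We may therefore assume $T=RCA_0$. Use the notations of [22] for $\eta_0$, writing each countable ordinal as a sum of $\vartheta$-terms. We need the comparison rule from [22, Section 2.3]: if $\vartheta\gamma<\vartheta\beta$, then either $\vartheta\gamma\le k(\beta)$, or $\gamma<\beta$ and $k(\gamma)<\vartheta\beta$.

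**Lemma 6.3.** *For $m,n\ge1$, the theory $RCA_0+(\Pi^1_1(\Pi^0_{m+2})\text{-}CA)^-$ proves that $\vartheta(\Omega_m[n])$ is well-ordered.*

*Proof.* Let $\pi(e,\alpha,Z)$ be a universal $\Pi^0_m$-formula. Progressiveness of $\pi(e,\cdot,Z)$ on the countable terms is $\Pi^0_{m+1}$. Hence the set
$$A=\{\alpha<\Omega:\ \forall Z\,\forall e\,(\pi(e,\cdot,Z)\text{ is progressive}\to\pi(e,\alpha,Z))\}$$
exists. It is progressive, and it is contained in every progressive $\Pi^0_m$-class, even one defined with $A$ as a parameter. We apply this three times.

- The class defined by $\forall\beta\le\alpha\,(\beta\in A)$ shows that $A$ is an initial segment.
- The classes defined by $\alpha\in A\to\varphi(\alpha)$ give transfinite $\Pi^0_m$-induction along $A$.
- The classes $\{\beta:\alpha+\beta\in A\}$, for $\alpha\in A$, show that $A$ is closed under addition.

Let $M$ be the set of terms whose coefficients all lie in $A$. Put $M_j=M\cap\Omega_j[n]$. Since $M_1\cong A^n$, nested inductions along $A$ give $\Pi^0_m$-induction along $M_1$.

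For $1\le l<m$, we next pass from $\Pi^0_{l+1}$-induction along $M_j$ to $\Pi^0_l$-induction along $M_{j+1}$ by Gentzen's argument. Let $\varphi$ be $\Pi^0_l$ and progressive on $M_{j+1}$. Let $\varphi^*(\beta)$ say that $\varphi$ holds on $M_{j+1}$ below $\beta$. Consider the $\Pi^0_{l+1}$-formula
$$J(\gamma):\qquad\forall\beta\in M_{j+1}\,\big(\varphi^*(\beta)\to\varphi^*(\beta+\Omega^\gamma)\big).$$
We have $J(0)$ by progressiveness of $\varphi$. Suppose that $\gamma>0$, that $J(\gamma')$ holds for all $\gamma'<\gamma$ in $M_j$, and that $\varphi^*(\beta)$ holds. For each such $\gamma'$, a $\Pi^0_l$-induction on $a\in A$ gives $\varphi^*(\beta+\Omega^{\gamma'}a)$. Every member of $M_{j+1}$ below $\beta+\Omega^\gamma$ lies below one of these terms. So $J$ is progressive and holds throughout $M_j$. Taking $\beta=0$ gives $\varphi$ throughout $M_{j+1}$.

After $m-1$ steps we have $\Pi^0_1$-induction along $M_m$. We use it to show $\vartheta\beta\in A$ for all $\beta\in M$ with $\beta\le\Omega_m[n]$. A side induction on length shows that every term $\xi<\vartheta\beta$ lies in $A$. Sums are covered by closure under addition. If $\xi=\vartheta\gamma$, then either $\xi\le k(\beta)\in A$, or $\gamma<\beta$ and $k(\gamma)<\vartheta\beta$. In the second case the side induction gives $\gamma\in M$, and the main induction applies.

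Thus $\vartheta(\Omega_m[n])\in A$, and $A$ is a well-ordered initial segment. ∎

### 6.2 Upper bounds

**Lemma 6.4.** *If $RCA_0+(\Pi^1_1(\Pi^0_{m+2})\text{-}CA)^-$ proves that $L$ is well-ordered, then $L<\vartheta(\Omega_m[\omega])$.*

*Proof.* Form $\lhd$ as in the proof of Theorem 3.1. Let $R$ arise from $S_\lhd$ by $m-1$ applications of the operation $J$. Let $\mathcal P$ be the closure of $1,\omega,\mathrm{Id}$ under sums and products.

Suppose that $R$ has no clock in $\mathcal P$. By Lemma 4.1 there is a model $M$ of $RCA_0$ with a branch $b$ of $S_\lhd$ such that $Y_b$ is well-ordered and $b^{(m-1)}$ exists. The sets computable from $b$ form a model $N$ of $RCA_0$.

Consider one of the comprehension formulas $\forall Z\,B(Z,n)$. Its negated matrix has the form $\exists x\forall y\exists z\,C$, with $C$ in $\Pi^0_{m-1}$. If the root of the associated tree is rejected, Lemma 3.4 gives $Z\in N$ with $\neg B(Z,n)$. Conversely, suppose that $Z\in N$ satisfies $\neg B(Z,n)$. Then Skolem functions are computable from $b^{(m-1)}$. So the tree has a path in $M$, and its root is rejected.

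Hence $N$ satisfies the comprehension instances used in the proof. But $L$ is ill-founded in $N$, by Lemma 3.4. This is a contradiction, so $R$ has a clock in $\mathcal P$.

By tagging, padding and concatenating tuples, we may take this clock to be in $P_0(X)=(\omega+X)^n$ for some $n\ge1$. Put $P_{i+1}=\omega^{P_i}$ and $D=P_{m-1}$. Lemma 4.2 gives a $D$-clock on $S_\lhd$.

It remains to construct a collapse on $X=\vartheta(\Omega_m[n+1])$. Read the elements of $\omega+X$ as ordinals. Define $\iota$ on $P_0(X)$ and then on each $P_{i+1}(X)$ by
$$\iota(a_1,\dots,a_n)=\Omega^{n-1}a_1+\dots+a_n,\qquad \iota\Big(\sum_j\omega^{\sigma_j}l_j\Big)=\sum_j\Omega^{\iota\sigma_j}l_j.$$
On $D^+(X)$, send the least element to $\Omega$ and send $(\sigma,x)$ to $\Omega\cdot(2+\iota\sigma)+x$. The resulting map $\iota$ is strictly increasing, with values in $[\Omega,\Omega_m[n+1])$. For every countable epsilon number $\zeta$,
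$$k(\iota\rho)<\zeta\iff\operatorname{supp}\rho<\zeta.$$
Put $\theta\rho=\vartheta(\iota\rho)$. These values and $X$ are epsilon numbers. So the definition of $\vartheta$ gives $\theta\rho<X$, as well as (C1) and (C2). Lemma 3.5 now gives $L<X$. ∎

Lemmas 6.2–6.4 prove the first assertion of Theorem 6.1. The second follows because each proof uses finitely many comprehension instances.

## 7 Independence results

We use the normal WPO-dilators of Freund, Rathjen and Weiermann [12]. These are constructors $W$ on partial orders that have finite supports, preserve well-partial-orders and satisfy a normality condition on supports. They generalize the constructors of [22].

The associated order $\mathcal T(W)$ consists of the inductively generated terms $\circ[u]$ with $u\in W(\mathcal T(W))$. One has $\circ[u]\le\circ[v]$ exactly if $u\le v$ in $W(\mathcal T(W))$, or $\circ[u]\le t$ for some $t$ in the support of $v$.

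We need one result from [12, Sections 4 and 5]. For each dilator $D$ there is a normal WPO-dilator $W_D$, primitive recursive in $D$, with a quasi-embedding of $BH(D)$ into $\mathcal T(W_D)$. This is provable in $ACA_0$.

**Theorem 7.1.** *Let $T\supseteq ACA_0$ be $\Pi^1_2$-sound. Let $\mathcal W$ be the class of primitive recursive $W$ that $T$ proves to be normal WPO-dilators.*

1. *For each $W\in\mathcal W$, the theory $T+(\Pi^1_1\text{-}CA)^-$ proves that $\mathcal T(W)$ is a well-partial-order.*
2. $|T+(\Pi^1_1\text{-}CA)^-|=\sup\{o(\mathcal T(W)):W\in\mathcal W\}$.
3. *Let $Q$ be a primitive recursive well-partial-order into which every $\mathcal T(W)$ with $W\in\mathcal W$ quasi-embeds. Then $T+(\Pi^1_1\text{-}CA)^-$ does not prove that $Q$ is a well-partial-order.*

*If $T=ACA_0+Dil(E)$, then $\mathcal W$ may be replaced by $\{W_D:D\in\langle E\rangle\}$.*

*Proof.* Part 1 is the minimal bad sequence argument, as in [12, 22]. Light-face comprehension gives the set of finite sequences that extend to an infinite bad sequence. If there is a bad sequence, use this set to choose one, $\circ[u_0],\circ[u_1],\dots$, whose terms are successively of least length.

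The union $X$ of the supports of the $u_i$ is a well-partial-order. Indeed, a suitable subsequence of a bad sequence in $X$ could be spliced in, contradicting minimality. So $W(X)$ is a well-partial-order, and $u_i\le u_j$ for some $i<j$. This contradicts badness.

Next, suppose that the theory proves a primitive recursive order $Q$ to be a well-partial-order. Then it proves that the Kleene–Brouwer order of the tree of bad sequences in $Q$ is well-ordered. The root of this tree has rank $o(Q)$. Hence
$$o(Q)<|T+(\Pi^1_1\text{-}CA)^-|.\tag{3}$$
Together with part 1, this gives "$\ge$" in part 2.

For the converse, if $T\vdash Dil(D)$, then $W_D\in\mathcal W$ and $BH(D)\le o(\mathcal T(W_D))$. Theorem 3.1 gives "$\le$". In part 3, $o(Q)$ is at least the supremum in part 2, so (3) excludes provability. The last assertion follows by using Theorem 5.1 in place of Theorem 3.1. ∎

This establishes the guideline of [22] for base theories containing $ACA_0$, with a "limit" understood as a common upper bound under quasi-embeddings. In particular, no proof from light-face comprehension reaches an ordinal beyond those reached by a single minimal bad sequence argument.

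Theorem 6.1 also accounts for the intermediate stages in [22]. The value $\vartheta(\Omega_{2n-1}[\omega])$ given there for trees over $n$-fold iterated sequences is the ordinal of $RCA_0+(\Pi^1_1(\Pi^0_{2n+1})\text{-}CA)^-$.
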